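\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Free}{\mathsf{Free}}
\newcommand{\Bind}{\mathsf{Bind}}
\newcommand{\Name}{\mathsf{Name}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Cons}{\mathsf{Cons}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\get}{\mathit{get}}
\newcommand{\pput}{\mathit{put}}

\title{The First-Order Theory of Higher-Order Rational Terms\\ Is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Pfenning showed that unification of higher-order rational terms (regular B\"ohm trees) is decidable when every metavariable is applied to distinct bound variables. We prove that the entire first-order theory of these terms is decidable, and that the variables need not be distinct. Formulas may use negation, any alternation of quantifiers, and regular side conditions such as finiteness or the validity of mixed inductive and coinductive terms. The rational terms form an elementary substructure of the infinite terms. If arguments other than variables are admitted, even unification over infinite terms is undecidable.
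\end{abstract}

\section{Introduction}

A logical framework asks more about terms than whether an equation has a solution. Coverage of a list of cases is a $\forall\exists$ statement, negation in logic programming calls for disequations, and simplifying a constraint requires entailment. For first-order terms one theorem settles all such questions: the first-order theories of finite, rational and infinite trees are decidable \cite{Maher}.

Much less is known for terms with both binders and cycles, such as those of the framework CoLF \cite{CoLF}. Chen and Pfenning \cite{CP} solve conjunctions of equations under Miller's pattern restriction \cite{Miller}. They set aside two features of CoLF: repeated variables among the arguments, and the validity condition that distinguishes inductive from coinductive types.

Repetition changes the nature of the problem. Consider their signature of stream processors, with $\get:(\mathit{element}\to\mathit{sp})\to\mathit{sp}$ and $\pput:\mathit{element}\to\mathit{sp}\to\mathit{sp}$, and the equations
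\begin{equation}\label{eq:buffer}
\lambda x.\,F\,x\doteq\lambda x.\,\get\,(\lambda y.\,\pput\,x\,(H\,x\,y)),
\qquad
\lambda x.\,H\,x\,x\doteq\lambda x.\,F\,x .
\end{equation}
One solution outputs $x$ forever. For each $k\ge1$ there is another, which outputs $x$ for $k$ rounds and from then on outputs the element that it read $k$ rounds earlier. Thus two equations describe buffers of every length. No finite set of unifiers covers them, and there is no bound on the number of variables that a solution keeps alive.

In this paper we show that the full first-order theory is nevertheless decidable, for every simply typed signature, with repeated variables and with validity (Theorem~\ref{thm:main}). This extends Maher's decidability theorem from trees to $\lambda$-terms. The decidability of rational pattern unification is its existential, conjunctive, repetition-free case.

The proof follows each variable occurrence \emph{upwards}, from the occurrence towards the root. Seen in this direction, an occurrence stays free for some time and is then bound once. Along a cycle that a formula can describe, the binding structure is therefore a set of nodes in a regular tree, and monadic second-order logic (MSO) can quantify over it. In \eqref{eq:buffer} the tree is a single ray, and $k$ is a position on it. Binding structure away from such cycles can be compared only as a whole. We show that a witness for a quantifier can draw this part from a finite computable stock.

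We formulate the problem (Section~\ref{sec:problem}), flatten formulas (Section~\ref{sec:pre}), and associate a forest with each tuple of terms (Sections~\ref{sec:diagrams} and~\ref{sec:forests}). We then give the algorithm (Section~\ref{sec:alg}), prove it correct (Section~\ref{sec:correct}), and show that rational witnesses suffice (Section~\ref{sec:rational}). Section~\ref{sec:examples} gives applications and the undecidability result.

\section{Constraints on Higher-Order Terms}

\subsection{Problem Formulation}\label{sec:problem}

Fix a finite signature of simply typed constructors. A problem mentions finitely many types. Let $\mathcal T$ consist of these and their subexpressions; all variables have types in $\mathcal T$. We write a type as $(\Theta_1\to a_1)\to\dots\to(\Theta_m\to a_m)\to a$, where $a$ and the $a_i$ are base types and each $\Theta_i$ is a list of typed variables.

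A \emph{term} of base type $a$ in a finite context $\Gamma$ is a possibly infinite $\beta$-normal $\eta$-long tree, taken up to $\alpha$-conversion. It has the form
\[
t = h\,(\lambda\Theta_1.\,t_1)\dots(\lambda\Theta_m.\,t_m),
\]
where $h$ is a constructor or a variable of $\Gamma$, and $t_i$ is a term of type $a_i$ in context $\Gamma,\Theta_i$. We identify $t$ with the closed term $\lambda\Gamma.\,t$. A \emph{renaming} $\rho$ is any type-preserving map between contexts, injective or not. A term is \emph{rational} if it has finitely many subterms up to injective renaming. These are the $\bot$-free regular B\"ohm trees. They are the terms given by finite contractive recursive definitions whose arguments are variables, and their equality is decidable \cite{Huet}.

The \emph{skeleton} of a term is the tree of its \emph{head symbols}: a constructor stands for itself, and a variable is replaced by its type. Skeletons are trees over a finite ranked alphabet. A position is a sequence of argument indices, and an \emph{occurrence} is a position with a variable head. The \emph{trace} of a position lists the pairs (head symbol, argument index) on the way to it.

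Formulas have the following grammar.
\begin{center}
\begin{tabular}{ll}
Expressions & $E ::= \lambda\bar x.\,h\,E_1\dots E_m \;\mid\; \lambda\bar x.\,X\,y_1\dots y_n$\\
Formulas & $\varphi ::= E_1\doteq E_2\;\mid\; R(X)\;\mid\; \mathsf{At}_{x,L}(X)\;\mid\;\neg\varphi\;\mid\;\varphi\wedge\varphi\;\mid\;\exists X.\,\varphi$
\end{tabular}
\end{center}
A metavariable $X$ ranges over the terms of a given context and base type. Its arguments $y_1,\dots,y_n$ are bound variables, and \emph{they may be repeated}. The two sides of an equation are finite expressions of the same type without free ordinary variables. The atom $R(X)$ says that the skeleton of $X$ satisfies the MSO sentence $R$. The atom $\mathsf{At}_{x,L}(X)$ says that every occurrence in $X$ of the context variable $x$ has its trace in the regular language $L$.

Finiteness is a predicate $R$. So is any parity condition on the heads along infinite paths, which is the form taken by validity in CoLF. Recursion constants need no syntax of their own. A contractive definition has exactly one solution, so a recursion constant is an existentially quantified metavariable together with its defining equation.

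\begin{theorem}\label{thm:main}
\begin{enumerate}[(1)]
\item It is decidable, given a signature and a sentence, whether the sentence is true when metavariables range over all terms.
\item If the free metavariables of a formula are given rational values, then its truth value is the same whether quantifiers range over all terms or only over rational terms.
\end{enumerate}
\end{theorem}

Relativizing quantifiers to a predicate $R$ gives the following.

\begin{corollary}
The first-order theories of the rational terms, of the valid rational terms, of the valid infinite terms, and of the finite terms are decidable.
\end{corollary}

\subsection{Preprocessing}\label{sec:pre}

We name each subexpression of an equation by an existentially quantified metavariable, whose context consists of the bound variables in scope. All equations then have one of the forms
\[
X\doteq\rho Y
\qquad\text{and}\qquad
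X\doteq h\,(\lambda\Theta_1.\,Y_1)\dots(\lambda\Theta_m.\,Y_m).
\]
Rational terms are closed under both operations, so this step is correct for either range of the quantifiers.

We also fix a number $k$ bounding the quantifier rank of all sentences $R$ in the input, and a morphism $\mu$ from traces to a finite monoid that recognizes all languages $L$ in the input. The \emph{label} of a skeleton consists of its base type and its rank-$k$ MSO theory, with the root distinguished. The \emph{kind} of an occurrence consists of its type and the image of its trace under $\mu$. There are finitely many labels and kinds.

We use the following standard facts about MSO. Structures may be empty.
\begin{description}
\item[(R)] Over labelled trees of bounded branching, the MSO-definable sets are effectively those accepted by nondeterministic parity automata. Satisfiability is decidable, and a satisfiable formula has a regular model \cite{Rabin69,Rabin72,Thomas}. Every regular tree is definable. Hence its theory is decidable, and an existential statement about it has regular witnesses if it has any. Likewise a finite definable set contains only regular trees, and an infinite one contains infinitely many.
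\item[(C1)] Let $\mathfrak B$ arise from $\mathfrak A$ by attaching to each element $e$ a structure $\mathfrak B_e$ that shares only $e$ with the rest. A sentence of rank $r$ about $\mathfrak B$ translates effectively into a sentence about $\mathfrak A$, expanded by predicates that give the rank-$r$ theory of each $(\mathfrak B_e,e)$. Moreover, the rank-$r$ theory of $\mathfrak B$ depends only on this expansion \cite{Shelah,Gurevich}.
\item[(C2)] Given $r$ and a vocabulary, one can compute $m$ such that the rank-$r$ theory of a disjoint union is effectively determined by the number of summands with each rank-$r$ theory, counted up to $m$ \cite{Shelah,Gurevich}.
\item[(C3)] A sentence about a structure that is MSO-defined in a fixed number of copies of $\mathfrak A$ translates effectively into a sentence about $\mathfrak A$ \cite{CE}.
\end{description}

\subsection{Shapes and Diagrams}\label{sec:diagrams}

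The \emph{shape} $|t|$ of a term is what remains when the names of its free variables are forgotten. It consists of the skeleton, the set $\Free(|t|)$ of free occurrences, and the binder of every other occurrence. A term of shape $s$ in context $\Gamma$ is thus a type-preserving map $\Free(s)\to\Gamma$. Renaming does not change the shape. A shape is \emph{rational} if it is the shape of a rational term.

Let $t=h\,(\lambda\Theta_1.\,t_1)\dots(\lambda\Theta_m.\,t_m)$ have shape $s$. The shape $s.i$ of $t_i$ depends only on $s$. So does the set $\Bind_{i,y}(s)\subseteq\Free(s.i)$ of occurrences of $y\in\Theta_i$ in $t_i$. We call $s.i$ a \emph{child} of $s$, and define the \emph{descendant} $s.p$ for a position $p$ by iteration. Occurrences bound along $p$ are free in $s.p$. A rational shape has finitely many descendants.

A \emph{diagram} is a finite graph with two sorts of nodes. An \emph{internal} node $v$ has a head symbol and successors $v.1,\dots,v.m$ of the matching base types. A \emph{hole} has a label and no successors. A diagram may also have distinguished nodes $\nu(1),\dots,\nu(n)$, one for each metavariable under consideration.

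A \emph{realization} assigns a shape $s_v$ to every node and a term $t_j$ of shape $s_{\nu(j)}$ to every $j$. We require that the shape of a hole has the prescribed label, and that for internal $v$ the shape $s_v$ has the prescribed head symbol and satisfies $s_v.i=s_{v.i}$. The realization is \emph{injective} if different nodes have different shapes. By (C1), the labels of the internal nodes are determined by the diagram. They are computable by (R), since we may put regular trees into the holes.

A diagram has \emph{depth} $D$ if every node is within distance $D$ of a distinguished node and the holes are exactly the nodes at distance $D$. For given $n$ and $D$ there are finitely many such diagrams. Every tuple $\bar t$ injectively realizes exactly one of them, its \emph{canonical diagram} $G_D(\bar t)$. The nodes of $G_D(\bar t)$ are the shapes $|t_j|.p$ with $|p|\le D$.

\subsection{The Forest of a Diagram}\label{sec:forests}

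The \emph{unfolding} $U_v$ of a node is the tree obtained by unfolding the diagram from $v$, with head symbols at internal nodes and the holes themselves as leaves. Different nodes may have the same unfolding, and it is decidable whether they do. We write $U.i$ for the $i$th subtree of $U$, and $h$ for the unfolding of a hole $h$.

Suppose that shapes have been assigned to the holes. For an unfolding $U$, let $\El(U)$ consist of
\begin{itemize}
\item the positions of $U$ whose head symbol is a type, and
\item the positions $p\ell$ such that $p$ leads in $U$ to a hole $h$ and $\ell\in\Free(s_h)$.
\end{itemize}
In every realization, $\Free(s_v)\subseteq\El(U_v)$.

The \emph{bare forest} has as elements the pairs $(U,o)$ with $o\in\El(U)$, tagged by $U$. It has an edge from $(U.i,o)$ to $(U,io)$, tagged by $(U,i)$, whenever $U$ is not a hole. Its roots are the pairs $(h,\ell)$, and the pairs $(U,\varepsilon)$ where the head symbol of $U$ is a type. Each root is also tagged by its kind. The kind of every other element is then MSO-definable. The tree that grows from $(U,o)$ consists of all paths leading to $U$ in the finite graph of unfoldings. It is therefore regular, and it does not depend on $o$.

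A realization determines the following sets of elements, called \emph{marks}:
\[
\Free_v\subseteq\El(U_v),\qquad
\Bind_{v,i,y}\subseteq\El(U_{v.i}),\qquad
\Name_{j,x}\subseteq\El(U_{\nu(j)}).
\]
They are $\Free(s_v)$, $\Bind_{i,y}(s_v)$, and the set of occurrences of $x$ in $t_j$. We write $\FF(G)$ for the forest with its marks. Nodes with the same unfolding share their elements but have their own marks. This will let us compare their binding structure.

Let $\Cons_G$ be the MSO sentence saying that the marks lie in the sets displayed above and satisfy the following conditions.
\begin{enumerate}[(a)]
\item $\Free_h=\El(h)$ for every hole $h$.
\item For internal $v$ and each $i$, the sets $\Bind_{v,i,y}$ are disjoint subsets of $\Free_{v.i}$, each containing only elements of the type of $y$.
\item For internal $v$, the set $\Free_v$ consists of the $io$ with $o\in\Free_{v.i}\setminus\bigcup_y\Bind_{v,i,y}$, together with $\varepsilon$ if the head symbol of $v$ is a type.
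\item For each $j$, the sets $\Name_{j,x}$ partition $\Free_{\nu(j)}$ and respect types.
\end{enumerate}

\begin{lemma}\label{lem:cons}
Fix shapes for the holes of $G$ with the prescribed labels. The realizations with these shapes correspond bijectively to the markings of the bare forest that satisfy $\Cons_G$.
\end{lemma}
\begin{proof}
The marks of a realization satisfy $\Cons_G$ by definition. Conversely, take a marking. The skeleton of $s_v$ must be $U_v$ with the skeletons of the holes inserted, and an occurrence bound inside a hole must keep its binder.

Every other occurrence is some $o\in\El(U_v)$. Write $o=i_1\dots i_l\,o_l$, where $i_1\dots i_l$ is the part of $o$ inside $U_v$. Let $v=v_0,\dots,v_l$ be the nodes visited, and put $o_{j-1}=i_jo_j$. By (a) and (c) we have $o_l\in\Free_{v_l}$. By (b) and (c), as $j$ decreases, $o_j$ stays in $\Free_{v_j}$ until it lies in some $\Bind_{v_{j-1},i_j,y}$, and after that it is never free or bound again. If this happens, bind $o$ to the variable $y$ on the $j$th edge. Otherwise leave $o$ free.

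This choice is forced. It gives $s_v.i=s_{v.i}$ and the prescribed marks, and (d) supplies the terms.
\end{proof}

For nodes with $U_v=U_w$, let $\Eq_{v,w}$ say that $\Bind_{v.p,i,y}=\Bind_{w.p,i,y}$ for all $i$, $y$ and all $p$ leading to internal nodes. This is a finite conjunction, since there are finitely many pairs $(v.p,w.p)$.

\begin{lemma}\label{lem:eq}
Consider a realization of a diagram.
\begin{enumerate}[(1)]
\item If $U_v=U_w$, then $s_v=s_w$ if and only if $\Eq_{v,w}$ holds.
\item If no hole has the same shape as another node, then $s_v=s_w$ implies $U_v=U_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $s_v=s_w$, then $s_{v.p}=s_{w.p}$, so the binding sets agree. Conversely, the construction of $s_v$ in Lemma~\ref{lem:cons} uses only $U_v$, the shapes of the holes, and these sets.

(2) Equality of shapes relates each hole only to itself. It relates an internal node only to internal nodes with the same head symbol and related successors. So it is a bisimulation.
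\end{proof}

\section{Quantifier Elimination}

\subsection{The Algorithm}\label{sec:alg}

A \emph{normal form of depth $D$} for $\varphi(X_1,\dots,X_n)$ is a finite table that assigns an MSO sentence $\psi_G$ to each diagram $G$ of depth $D$, such that for all tuples $\bar t$,
\[
\varphi(\bar t)\ \text{ holds}\quad\Longleftrightarrow\quad \FF(G)\models\psi_G\ \text{ for } G=G_D(\bar t).
\]
Throughout Sections~\ref{sec:alg} and~\ref{sec:correct}, quantifiers range over all terms. The algorithm computes a normal form by recursion on $\varphi$.

\begin{enumerate}[(1)]
\item \emph{Side conditions.} Use depth $0$. The atom $R(X)$ is read off the label of a hole, and $\mathsf{At}_{x,L}(X)$ off the kinds of the elements of $\Name_{X,x}$.
\item \emph{The equation $X\doteq\rho Y$.} Use depth $0$. Require that $\nu(X)=\nu(Y)$ and $\Name_{Y,y}\subseteq\Name_{X,\rho y}$ for all $y$.
\item \emph{The equation $X\doteq h\,(\lambda\Theta_1.Y_1)\dots(\lambda\Theta_m.Y_m)$.} Use depth $1$. Require that $\nu(X)$ has the head symbol of $h$ and the successors $\nu(Y_i)$. Require further that $\Bind_{\nu(X),i,y}=\Name_{Y_i,y}$ for $y\in\Theta_i$, that $o\in\Name_{Y_i,x}$ implies $io\in\Name_{X,x}$ for $x$ in the context of $X$, and that $\varepsilon\in\Name_{X,h}$ if $h$ is a variable.
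\item \emph{Negation.} Negate every $\psi_G$.
\item \emph{Conjunction.} Bring both tables to the same depth and the same metavariables (Lemma~\ref{lem:transport}), and conjoin their entries.
\item \emph{Existential quantification.} Compute a bound $N$ on the size of a witness (Lemma~\ref{lem:small}). For each diagram $G$ of depth $3N$, try all ways of adding at most $N$ internal nodes, quantify over their marks, and translate the result back to $\FF(G)$ (Lemma~\ref{lem:elim}).
\end{enumerate}
For a sentence, the only diagram is empty and so is its forest. The algorithm evaluates the single entry of the table there.

\subsection{Correctness of the Algorithm}\label{sec:correct}

Steps (1)--(4) are correct by the definitions. For the other two steps we establish three properties.
\begin{enumerate}[(1)]
\item \textbf{Transport.} Whatever can be said about a diagram can be said about a more detailed one.
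\item \textbf{Small witnesses.} A witness needs only boundedly many shapes that are not descendants of the parameters.
\item \textbf{Elimination.} The part of the forest that belongs to such a witness can be removed.
\end{enumerate}

Let $H$ and $K$ be realized diagrams, where the terms of $H$ are among those of $K$. A map $f$ from the nodes of $H$ to those of $K$ is a \emph{refinement} if
\begin{itemize}
\item $s_{f(v)}=s_v$ for every $v$;
\item for internal $v$, the node $f(v)$ is internal and $U_{f(v).i}=U_{f(v.i)}$ for all $i$;
\item $f$ sends the distinguished node of each term to a node with the same unfolding as the distinguished node of that term in $K$.
\end{itemize}

\begin{lemma}[Transport]\label{lem:transport}
From $H$, $K$, $f$ and a sentence $\psi$ one can compute a sentence $\psi^f$ such that, for all realizations making $f$ a refinement, $\FF(H)\models\psi$ if and only if $\FF(K)\models\psi^f$. Consequently, a normal form can be converted to any greater depth and any larger list of metavariables.
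\end{lemma}
\begin{proof}
For an unfolding $U$ of $H$, let $U^*$ be the result of replacing each hole $h$ by $U_{f(h)}$. By the second condition and coinduction, $U_v^*=U_{f(v)}$. Since $\Free(s_h)=\Free_{f(h)}\subseteq\El(U_{f(h)})$, we have $\El(U)\subseteq\El(U^*)$.

These subsets form the unique family that satisfies the following conditions: $\El(h)=\Free_{f(h)}$ for holes, and for other $U$ we have $io\in\El(U)$ exactly when $o\in\El(U.i)$, and $\varepsilon\in\El(U)$ exactly when the head symbol is a type. They are therefore MSO-definable in $\FF(K)$.

Take one copy of $\FF(K)$ for each $U$, and keep the subset $\El(U)$ of it. The edges of $\FF(H)$ come from edges of $\FF(K)$, and kinds are definable. As sets of positions, the marks of $v$ are those of $f(v)$, and the names are the same. Now apply (C3).

For the last claim, let $D\le D'$ and let $\bar t$ be part of $\bar t'$. Then $G_D(\bar t)$ can be computed from $G_{D'}(\bar t')$, and the inclusion is a refinement.
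\end{proof}

To shrink a witness, we shall replace the shapes at its holes by others. The danger is that a replacement makes two nodes equal. This may happen if the new shape repeats itself, and the next lemma shows that such shapes can be avoided.

Call $s$ \emph{$n$-cyclic} if $s.p=s$ for some $p$ with $1\le|p|\le n$. The \emph{$M$-class} of a shape consists of all shapes that have the same label and, for every kind, the same number of free occurrences counted up to $M$. There are finitely many $M$-classes.

\begin{lemma}\label{lem:stock}
Given $M$, $n$ and $b$, one can compute a finite set $\Pi$ of rational shapes such that every $M$-class either is contained in $\Pi$ or has more than $b$ members in $\Pi$ that are not $n$-cyclic.
\end{lemma}
\begin{proof}
Fix a class $\theta$. The \emph{outline} of a shape is its skeleton with each occurrence flagged as free or bound. A flagged skeleton is an outline exactly when every occurrence flagged as bound lies below a binder of its type. So the set $L_\theta$ of outlines of members of $\theta$ is MSO-definable, and every shape with outline in $L_\theta$ belongs to $\theta$.

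Call a bound occurrence \emph{ambiguous} if it lies below at least two binders of its type. A regular outline becomes a rational shape if we send every bound occurrence to the nearest binder of its type, since then at most one bound variable of each type is in use at any position. It remains rational if finitely many occurrences are sent elsewhere.

We claim that an infinite class contains infinitely many rational shapes that are not $n$-cyclic.

\emph{Case 1: some outline in $L_\theta$ has infinitely many ambiguous occurrences.} This is an MSO property, so by (R) some regular outline in $L_\theta$ has it. Use nearest binders everywhere except at one ambiguous occurrence. This gives infinitely many rational shapes, and any two of them, $s$ and $s'$, differ at finitely many occurrences. If $s.p=s$ and $s'.p=s'$ with $p$ nonempty, then for large $l$ we get $s=s.p^l=s'.p^l=s'$. So each $p$ excludes at most one of these shapes.

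\emph{Case 2: every outline in $L_\theta$ has finitely many ambiguous occurrences.} Then each outline belongs to finitely many shapes, so $L_\theta$ is infinite.

Let $s\in\theta$ satisfy $s.p=s$ with $p$ nonempty. We show that its outline is \emph{$p$-periodic}, that is, equal to its own subtree at $p$. The skeleton certainly is. If the flags differ, there is an occurrence $o$ that is free in $s.p$ while $po$ is bound in $s$. Its binder lies on the path $p$. Then for every $l\ge2$ the occurrence $p^lo$ is bound in $s$ and lies below $l$ binders of its type, contrary to the assumption of this case.

It now suffices to find infinitely many regular outlines in $L_\theta$ that are not $p$-periodic for any $p$ with $1\le|p|\le n$. Take a parity automaton for $L_\theta$. Infinitely many members of $L_\theta$ agree above depth $n$ and have accepting runs that agree down to depth $n$. So at some position $z$ of depth $n$, the state of these runs accepts infinitely many trees, and hence infinitely many regular trees. At each other position of depth $n$, fix one regular tree accepted from its state. Varying the subtree at $z$ gives infinitely many regular outlines in $L_\theta$ that agree outside this subtree.

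At most one of them is $p$-periodic for a given $p$. Indeed, if $p$ is not a prefix of $z$, they all have the same subtree at $p$. If $p$ is a prefix of $z$, they agree outside the subtree at $p$, and a $p$-periodic tree is determined by that part. This proves the claim.

To compute $\Pi$, run two searches in parallel for each class. The first enumerates rational shapes until it finds $b+1$ members of $\theta$ that are not $n$-cyclic. The second looks for a finite list of regular outlines that is exactly $L_\theta$, each with finitely many ambiguous occurrences, and then lists all of $\theta$. All tests are effective by (R) and the decidability of equality of rational terms. The first search succeeds if $\theta$ is infinite, and the second if $\theta$ is finite.
\end{proof}

Call a shape \emph{$N$-near} $\bar t$ if it has the form $|t_j|.p$ with $|p|\le N$.

\begin{lemma}[Small Witnesses]\label{lem:small}
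Given a normal form of depth $D$ for $\varphi(\bar X,Y)$, one can compute $N>D$ with the following property. If $\varphi(\bar t,u)$ holds for some $u$, then it holds for a $u$ that admits a set $S$ of at most $N$ shapes such that $|u|$, and every child of every member of $S$, belongs to $S$ or is $N$-near $\bar t$.
\end{lemma}
\begin{proof}
Let $n$ bound the number of nodes of the diagrams $H$ of depth $D$ for $(\bar X,Y)$. For each such $H$ put
\[
\chi_H\;=\;\psi_H\wedge\Cons_H\wedge\bigwedge_{v\ne w,\ U_v=U_w}\neg\Eq_{v,w}.
\]
Let $r$ bound the ranks of these sentences. Let $T$ bound the number of rank-$r$ theories in their vocabularies, let $m\ge1$ be a threshold as in (C2), and put $M=Tm$. Let $b$ bound the number of shapes $s_v.p$ with $v$ a node of $H$ and $|p|\le n$. Take $\Pi$ from Lemma~\ref{lem:stock}.

Suppose that $\varphi(\bar t,u)$ holds, and let $H=G_D(\bar t,u)$. By Lemma~\ref{lem:eq}(1), $\FF(H)\models\chi_H$. Call a node \emph{old} if it is reachable from the distinguished node of some $t_j$. Old nodes are $n$-near $\bar t$.

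Let $h$ be a hole that is not old and has $s_h\notin\Pi$. The class of $s_h$ is not contained in $\Pi$. So it has a member $s'\in\Pi$ that is not $n$-cyclic and differs from all current shapes $s_v.p$ with $|p|\le n$. We replace $s_h$ by $s'$ and mark the new bare forest as follows.

Trees not rooted at $h$ keep their marks. The trees rooted at the elements $(h,\ell)$ of one kind are isomorphic as bare trees. If their number is unchanged, copy the marks along a bijection. Otherwise there are at least $Tm$ of them both before and after the replacement, so some rank-$r$ theory was represented at least $m$ times. For each theory keep as many marked trees as there were, but at most $m$. Fill the remaining roots with copies of a tree whose theory was represented at least $m$ times.

By (C2) the new forest satisfies $\chi_H$. By Lemma~\ref{lem:cons} it comes from a realization. Nodes that cannot reach $h$ keep their shapes, and the terms $\bar t$ are unchanged, because the marks defining them lie in trees not rooted at $h$.

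We check that no hole $g$ now has the same shape as another node $v$.
\begin{itemize}
\item If $g\ne h$ and $v$ cannot reach $h$, then both shapes are unchanged.
\item If $g\ne h$ and $v$ reaches $h$, choose a path $p$ from $v$ to $h$ with $|p|\le n$. Equality would give $s'=s_g.p$, which was excluded.
\item If $g=h$ and $v$ cannot reach $h$, equality would give $s'=s_v$, which was excluded.
\item If $g=h$ and $v$ reaches $h$, equality would make $s'$ an $n$-cyclic shape.
\end{itemize}
By Lemma~\ref{lem:eq} and the last conjunct of $\chi_H$, the new realization is injective. So $H$ is the canonical diagram of the new tuple $(\bar t,u')$. Since $\psi_H$ holds, so does $\varphi(\bar t,u')$.

Repeat this until every hole that is not old has its shape in $\Pi$. Let $S$ consist of the shapes of the internal nodes that are not old, together with all descendants of members of $\Pi$, including the members themselves. Its size has a computable bound. Take $N$ greater than this bound, $n$ and $D$.
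\end{proof}

\begin{lemma}[Elimination]\label{lem:elim}
From a normal form for $\varphi(\bar X,Y)$ one can compute a normal form for $\exists Y.\,\varphi(\bar X,Y)$.
\end{lemma}
\begin{proof}
Let $D$ be the given depth, and take $N$ from Lemma~\ref{lem:small}. Fix a diagram $G$ of depth $3N$ for $\bar X$, and suppose $G=G_{3N}(\bar t)$. We construct a sentence that depends only on $G$.

Call the nodes of $G$ \emph{old}, and call their distance from the distinguished nodes their \emph{level}. An \emph{extension} $K$ of $G$ adds at most $N$ \emph{new} internal nodes and a distinguished node for $Y$. We require that this node, and each successor of a new node, is new or is an old node of level at most $N$. There are finitely many extensions. By Lemma~\ref{lem:small}, if $\exists Y.\,\varphi(\bar t,Y)$ holds, then a witness occurs in a realization of some $K$ that extends the given realization of $G$. Such a realization need not be injective.

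\emph{Step 1: recognizing equal nodes.} Call a node \emph{relevant} if it is new or has level at most $2N$. We claim that relevant nodes with $s_v=s_w$ have the same unfolding.

All pairs $(v.p,w.p)$ have equal shapes. They form a bisimulation unless one of them, $(v',w')$, consists of two different nodes of which one, say $w'$, is a hole. Suppose so. Then $w'$ is old. Different old nodes have different shapes, so $v'$ is new. Successors of old nodes are old, so the whole path from $v$ to $v'$ consists of new nodes.

Let $g$ be the first old node on the path from $w$ to $w'$, and let $v_1$ be the corresponding node on the other path. Then $g$ has level at most $2N$, and $s_g=s_{v_1}$. There is a path $q$ from $v_1$ to $v'$ with $|q|<N$. Old nodes of level less than $3N$ are internal, so $g.q$ is defined and is internal. Its shape is $s_{v'}=s_{w'}$. Hence $g.q=w'$, which contradicts the assumption that $w'$ is a hole. This proves the claim.

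By Lemma~\ref{lem:eq}(1), for each equivalence relation $\approx$ on the relevant nodes we can now write a sentence $\eta_\approx$ saying that $\approx$ is equality of shapes.

\emph{Step 2: evaluating $\varphi$.} Let $u$ be the term for $Y$, and suppose that $\eta_\approx$ holds. Every path of length at most $D$ from a distinguished node of $K$ stays among the relevant nodes. So $H=G_D(\bar t,u)$ can be computed from $K$ and $\approx$: its nodes are the classes reached by these paths. Let $f$ choose in each class a node at least distance from the distinguished nodes. If a class is internal in $H$, this node is internal in $K$ and its successors are relevant. By Step 1, $f$ is therefore a refinement. Put
\[
\chi_K\;=\;\Cons_K\wedge\bigvee_{\approx}\bigl(\eta_\approx\wedge\psi_H^{\,f}\bigr),
\]
omitting any $\approx$ for which this construction does not give a diagram of depth $D$.

By Lemmas~\ref{lem:cons} and~\ref{lem:transport}, $\exists Y.\,\varphi(\bar t,Y)$ holds exactly when, for some extension $K$, the bare forest of $K$ with the marks of $G$ satisfies $\exists\bar Z.\,\chi_K$. Here $\bar Z$ lists the marks of the new nodes and the names for $Y$.

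\emph{Step 3: removing the new elements.} The diagrams $G$ and $K$ have the same holes, and the unfoldings of $G$ are closed under taking subtrees. So the forest of Step 2 arises from $\FF(G)$ in two steps. First, attach to each element $(U,o)$ the tree of all paths that lead to $U$ through unfoldings not present in $G$. This tree is regular and depends only on $U$. Second, add finitely many regular trees, one for each new unfolding whose head symbol is a type.

The theories of all these trees are computable by (R). By (C1) and (C2), the sentence $\exists\bar Z.\,\chi_K$ translates into a sentence about $\FF(G)$. The entry for $G$ is the disjunction of these sentences over all $K$.
\end{proof}

Lemmas~\ref{lem:transport} and~\ref{lem:elim} justify steps (5) and (6) of the algorithm. This proves Theorem~\ref{thm:main}(1).

\subsection{Rational Solutions}\label{sec:rational}

The buffers in \eqref{eq:buffer} keep arbitrarily many variables alive, so it needs an argument that a regular marking describes a rational term. The reason is that the number of live variables is bounded by the number of states of an automaton for the marking.

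\begin{lemma}\label{lem:regular}
Let $K$ be a realized diagram without holes, so that its bare forest is a finite union of regular trees. If the marks are regular, then the terms of the realization are rational. Conversely, if a term of the realization is rational, then its names and the marks of the nodes reachable from its distinguished node are regular.
\end{lemma}
\begin{proof}
Suppose that the marks are regular. Then there is a map $q$ from elements to a finite set $Q$ of states such that $q(e)$ determines the unfolding, the type and the marks of $e$, as well as the state at the end of each edge leaving $e$. Regard $Q$ as a typed context. Let $t_v$ be the term of shape $s_v$ that gives the free occurrence $o$ the name $q(U_v,o)$.

The body of the $i$th argument of $t_v$ is a renaming of $t_{v.i}$. The renaming sends a state marked $\Bind_{v,i,y}$ to $y$, and any other state of a free occurrence to its successor along the edge $(U_v,i)$. By induction, every subterm of $t_v$ is a renaming of some $t_w$. A term in a finite context has only finitely many renamings, up to injective renaming. So $t_v$ is rational, and so is the $j$th term of the realization, which is a renaming of $t_{\nu(j)}$.

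Conversely, in a rational term the positions of any free variable of any subterm form a regular language. As states of an automaton, take the subterms with one free variable singled out, up to injective renaming. Each mark in question is a finite union of such languages. The path in the forest from a root to $(U,o)$ spells $o$ backwards, and reversal preserves regularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By induction on formulas, it suffices to show that if $\bar t$ is rational and $\varphi(\bar t,u)$ holds for some $u$, then it holds for a rational $u$.

Choose $u$ by Lemma~\ref{lem:small}. Then $\bar t$ and $u$ together have finitely many descendant shapes. These form an injectively realized diagram $K$ without holes. Let $D$ be the depth of a normal form for $\varphi$, let $H=G_D(\bar t,u)$, and let $f$ be the inclusion of $H$ in $K$. Then $\FF(K)$ satisfies
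\[
\psi_H^{\,f}\wedge\Cons_K\wedge\bigwedge_{v\ne w,\ U_v=U_w}\neg\Eq_{v,w}.
\]
The marks that belong to $\bar t$ are regular by Lemma~\ref{lem:regular}. By (R), we can keep them and choose the other marks to be regular, so that the sentence remains true.

The new marking describes a tuple $(\bar t,u')$, and $u'$ is rational by Lemma~\ref{lem:regular}. The realization is injective by Lemma~\ref{lem:eq}, and no skeleton has changed. So $H=G_D(\bar t,u')$, and $\varphi(\bar t,u')$ holds by Lemma~\ref{lem:transport}.
\end{proof}

\section{Additional Examples}\label{sec:examples}

\subsection{The Buffer}

The solutions of \eqref{eq:buffer} realize a diagram with three nodes. The node $v$ has head $\get$ and successor $w$. The node $w$ has head $\pput$ and successors $e$ and $v$, where $e$ is a variable of type $\mathit{element}$. Both $F$ and $H$ have the shape $s_v$.

The forest is a single ray starting at $(U_e,\varepsilon)$. Its elements in $\El(U_w)$ correspond to the outputs number $0,1,2,\dots$ of the process. By $\Cons$, the set $\Bind_{v,1,y}$ contains at most one of them. Choosing number $k$ gives the buffer of length $k$, and choosing none gives the constant process.

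\subsection{Coverage, Entailment and Subtyping}

Coverage of the valid terms by cases $E_1,\dots,E_n$ is the sentence
\[
\forall X.\ \mathsf{Valid}(X)\to\bigvee_i\exists\bar Y_i.\ \bigl(\mathsf{Valid}(\bar Y_i)\wedge X\doteq E_i\bigr).
\]
It is decidable even when the cases are cyclic or repeat metavariables and bound variables. So are entailment between constraints, uniqueness of solutions, and the question whether given unifiers cover all solutions. By Theorem~\ref{thm:main}(2), a satisfiable constraint has a rational solution, which can be found by enumeration.

The binder-free case also covers structural subtyping of recursive types. Regard a finite poset of base types as a context, and type formers as constructors with variances. Let $Z$ range over terms in the context
\[
\{(p,q,+): p\le q\}\cup\{(p,q,-): q\le p\}.
\]
Then $X\le Y$ holds exactly when some $Z$ is renamed to $X$ and $Y$ by the first two projections, and each variable of $Z$ occurs only at positions of its own polarity. The last condition is a conjunction of atoms $\mathsf{At}$. The first-order theory of this subtyping relation is therefore decidable.

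\subsection{Arguments That Are Not Variables}

If arbitrary arguments are allowed, the theory of rational terms is undecidable, since finiteness is expressible and Goldfarb's theorem \cite{Goldfarb} applies. Over infinite terms, plain equations suffice.

\begin{theorem}
If metavariables may also be applied to expressions, it is undecidable whether a conjunction of equations has a solution in infinite terms.
\end{theorem}
\begin{proof}
Let $g,g':\{1,\dots,k\}^*\to\{0,1\}^*$ be an instance of Post's correspondence problem. Use one base type, a ternary constructor $d$, and a constructor $c$ of arity $k+1$. We omit the outer binders for the variables $n,y,z$. Define
\[
T_\varepsilon(z)=z,\qquad T_{0w}(z)=d\,n\,T_w(z)\,(B\,n),\qquad T_{1w}(z)=d\,n\,(B\,n)\,T_w(z),
\]
and $A=d\,y\,(B\,n)\,(B\,n)$. Consider the equations
\begin{align*}
B\,n&\doteq d\,n\,(B\,n)\,(B\,n),\\
G\,n\,z&\doteq c\,(G\,n\,T_{g(1)}(z))\dots(G\,n\,T_{g(k)}(z))\,z,\\
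P\,n\,y&\doteq c\,(G\,n\,T_{g(1)}(A))\dots(G\,n\,T_{g(k)}(A))\,(B\,n),
\end{align*}
and the same equations for $G'$ and $P'$ with $g'$ in place of $g$. They have exactly one solution.

The term $T_w(A)$ has the same skeleton as $B\,n$, and it has a single leaf $y$, whose position encodes $w$. Hence $P$ and $P'$ have the same skeleton. Follow the arguments $i_1,\dots,i_m$ of $c$, with $m\ge1$, and then its last argument. In $P$ this leads to $T_{g(i_m\dots i_1)}(A)$, and in $P'$ to $T_{g'(i_m\dots i_1)}(A)$. So $P$ and $P'$ have $y$ at a common position exactly when the instance has a solution.

Now add $F\,n\,y\,n\doteq P\,n\,y$ and $F\,n\,n\,y\doteq P'\,n\,y$. The three arguments of $F$ produce the pairs of leaves $(n,n)$, $(y,n)$ and $(n,y)$. Thus $F$ exists exactly when the instance has no solution.
\end{proof}

\section{Related Work}

The first-order theory of finite, rational and infinite trees is due to Maher \cite{Maher}; see also Comon and Lescanne \cite{CL}. Our diagrams, and the choice of fresh values to satisfy disequations, descend from that work. Miller \cite{Miller} introduced patterns, and Lugiez \cite{Lugiez} studied disunification for finite higher-order terms. Niederhauser and Middeldorp \cite{NM} extend pattern unification of finite terms to certain non-variable arguments. Huet \cite{Huet} defined regular B\"ohm trees and decided their equality. Chen and Pfenning \cite{CP} give a unification algorithm for them that computes most general unifiers in the pattern fragment.

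The closest technique is that of Kuncak and Rinard \cite{KR}, who decide the first-order theory of structural subtyping of non-recursive types. We take from them the separation of a term into a shape and a colouring of its leaves, and the use of composition in the style of Feferman and Vaught \cite{FV}. Reading positions backwards, so that taking a subterm becomes a step in a tree, is also known from work on subtype constraints \cite{NPS}. What is specific to the present setting is the interaction of binders with cycles. A colouring at one level becomes part of the shape at the next, so a single cyclic diagram describes infinitely many shapes. Lemmas~\ref{lem:cons}, \ref{lem:stock} and~\ref{lem:regular} deal with this.

The undecidability proof in Section~\ref{sec:examples} adapts the classical reduction for the inclusion of deterministic languages \cite{Friedman}. Equality alone is decidable for first-order recursion schemes by S\'enizergues' theorem \cite{Senizergues}. Xiao and Sun \cite{XS} recently proved it undecidable for schemes of order four.

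\section{Conclusion}

We have shown that the first-order theory of higher-order rational terms is decidable when metavariables are applied to variables. Distinctness of the variables is needed for most general unifiers, but not for decidability. Validity conditions can be built in, and passing from rational to infinite terms changes no first-order statement.

The procedure is not elementary. This is unavoidable, since the theory of first-order trees is already non-elementary \cite{Vorobyov}. We have not treated dependent types. Nor do we settle the equality of recursive definitions of order two, which to our knowledge remains open.

\end{document}
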